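\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{realization}{Lemma (the Realization Lemma)}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Lyapunov optimization by conjugacy and truncation]
{Lyapunov optimization for expanding Markov maps\\ by conjugacy and truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Shinoda and Takahasi:
the $C^1$ expanding Markov maps of the interval with uncountably many ergodic, fully supported
Lyapunov minimizing measures of positive entropy form a dense set.
The measures we find fill an arc, and each is an equilibrium state for a locally constant potential.
The perturbed map is obtained from one explicit conjugacy,
and its derivative is selected by repeatedly truncating Birkhoff averages.
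\end{abstract}
\maketitle

\section{Introduction}
Ergodic optimization asks which invariant measures give an observable its extreme averages.
Let $T$ be a continuous map of a compact metric space $M$ into itself, $\mathcal M(T)$ the space of its
invariant Borel probability measures with the weak* topology, and $C(M)$ the space of
continuous real functions with the supremum norm $\|\cdot\|$. For $\phi\in C(M)$ put
$$m(\phi)=\min\left\{\int\phi\,d\mu\colon\mu\in\mathcal M(T)\right\}.$$
A measure attaining this minimum is called {\it $\phi$-minimizing}.

For expanding systems a generic observable has just one minimizing measure, whose nature depends on the regularity.
It is periodic in the Lipschitz category, by Contreras \cite{Con16}. In the continuous category on the full shift it has
full support and zero entropy, by Bousch and Jenkinson \cite{BouJen02} and Br\'emont \cite{Bre08}.
The same contrast appears when the observable is the logarithm of the derivative of an expanding circle map
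and the map itself is perturbed: see Contreras, Lopes and Thieullen \cite{ConLopThi01} and Huang, Xu and Yang \cite{HuaXuYan21}
for smoother maps, and Jenkinson and Morris \cite{JenMor08} for $C^1$ maps.
Shinoda and Takahasi \cite{ShiTak20} discovered that, among $C^1$ expanding Markov maps, a dense set has
uncountably many ergodic minimizing measures. Our purpose is to give a simpler proof of their theorem.

Fix an integer $p\geq2$ and points $0=\alpha_0<\beta_0<\alpha_1<\cdots<\alpha_{p-1}<\beta_{p-1}=1$,
and let $X=\bigcup_{i=0}^{p-1}[\alpha_i,\beta_i]$. For $f\colon X\to[0,1]$ write $X_0(f)=[0,1]$ and
$X_n(f)=\bigcap_{k=0}^{n-1}f^{-k}(X)$. Let $\mathscr E$ consist of the $C^1$ maps $f\colon X\to[0,1]$ with two properties:
\begin{itemize}
\item[(E1)] the restriction of $f$ to each $[\alpha_i,\beta_i]$ is a diffeomorphism onto $[0,1]$;
\item[(E2)] for some $c>0$ and $\lambda>1$, we have $|Df^n|\geq c\lambda^n$ on $X_n(f)$ for all $n\geq1$.
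\end{itemize}
Distances in $\mathscr E$ are measured by $\|f\|_{C^1}=\|f\|+\|Df\|$.
We regard $f\in\mathscr E$ as a dynamical system on the Cantor set $\Lambda(f)=\bigcap_{n}X_n(f)$.
The least and greatest values of $\int\log|Df|\,d\mu$ on $\mathcal M(f)$ are denoted by $\chi_{\inf}(f)$ and
$\chi_{\sup}(f)$, and the measures giving the least value are called {\it Lyapunov minimizing}.

\begin{theorema}[Shinoda and Takahasi \cite{ShiTak20}]
There is a dense set $\mathscr A\subset\mathscr E$ all of whose elements $f$ have the following properties:
\begin{itemize}
\item[(a)] $\chi_{\inf}(f)\neq\chi_{\sup}(f)$;
\item[(b)] uncountably many Lyapunov minimizing measures of $f$ are ergodic, have support $\Lambda(f)$ and have positive entropy;
\item[(c)] $\log|Df|$ is not H\"older continuous.
\end{itemize}
Moreover, the measures in {\rm (b)} can be chosen to be equilibrium states for H\"older continuous potentials.
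\end{theorema}

As in \cite{ShiTak20}, we split the problem into a symbolic part and a geometric part. Both are proved here in full.
Let $\sigma$ be the left shift on $\Sigma_p=\{0,\ldots,p-1\}^{\mathbb Z_{\geq0}}$, and let
$[a_0\cdots a_{n-1}]$ be the cylinder of sequences beginning with $a_0\cdots a_{n-1}$.
A {\it positive Markov measure} is the law $\mu\in\mathcal M(\sigma)$ of a stationary $n$-step Markov chain, for some $n\geq1$,
in which the probability $P(a_0\cdots a_n)$ that $a_n$ follows $a_0\cdots a_{n-1}$ is always positive.
Such a chain is irreducible, so $\mu$ is ergodic. It charges every cylinder, and its entropy
$-\int\log P\,d\mu$ is positive because $P<1$. It is also the Gibbs measure, hence the equilibrium state,
for the locally constant potential $\log P$. These are textbook facts \cite{Bow75,Wal82}.
By an {\it arc} we mean a continuous injective image of a nondegenerate compact interval.

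\begin{theoremone}
There is a dense set $\mathscr C\subset C(\Sigma_p)$ such that, for each $\phi\in\mathscr C$,
the set of $\phi$-minimizing measures contains an arc of positive Markov measures.
\end{theoremone}

This is a slightly sharper form, for the full shift, of the theorem of Shinoda \cite{Shi18} that is quoted in \cite{ShiTak20}.
Her proof yields an uncountable subset of a path of ergodic measures, where we obtain a whole arc.

For $f\in\mathscr E$, the components of $X_n(f)$ are indexed by the words of length $n$.
Each is mapped diffeomorphically onto $[0,1]$ by $f^n$, and so has length at most $c^{-1}\lambda^{-n}$.
Sending a sequence to the point with that itinerary therefore defines a homeomorphism $\pi_f\colon\Sigma_p\to\Lambda(f)$
which conjugates $\sigma$ to $f$. Put
$$\phi_f=\log|Df|\circ\pi_f\in C(\Sigma_p).$$
The geometric part is the following statement, also due to Shinoda and Takahasi.

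\begin{realization}
Let $g\in\mathscr E$ be $C^2$ and let $\varepsilon>0$. There is $\delta>0$ such that every $\phi\in C(\Sigma_p)$ with
$\|\phi-\phi_g\|\leq\delta$ equals $\phi_f$ for some $f\in\mathscr E$ with $\|f-g\|_{C^1}\leq\varepsilon$.
\end{realization}

Theorem A follows from these two results and the standard lemmas of Sect.~2, by the same deduction as in \cite{ShiTak20}.

\begin{proof}[Proof of Theorem A]
Let $\mathscr C'$ be the set of $\phi\in\mathscr C$ taking different values at the fixed points $000\cdots$ and $111\cdots$.
This extra condition is open and dense, so $\mathscr C'$ is dense in $C(\Sigma_p)$.
By Lemma \ref{smooth} and the Realization Lemma, $\mathscr A=\{f\in\mathscr E\colon\phi_f\in\mathscr C'\}$ is dense in $\mathscr E$.

Let $f\in\mathscr A$. The Dirac measures at the two fixed points give (a).
Pushing the arc of Theorem 1 forward by $\pi_f$ gives (b). It also gives the last assertion,
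since locally constant functions on $\Lambda(f)$ are Lipschitz.
Suppose $\log|Df|$ is H\"older continuous. The components of $X_n(f)$ are exponentially short, so
$\phi_f$ has summable variations. By (b) and Lemma \ref{variation}, every invariant measure is then minimizing.
This contradicts (a) and proves (c).
\end{proof}

Replacing $\mathscr C$ by $-\mathscr C$ gives the corresponding theorem for maximizing measures.
The second theorem of \cite{ShiTak20}, on periodic minimizing measures, is not treated here.

The original proof of the Realization Lemma builds a sequence of piecewise linear maps, controls the proportions of
their gaps, smooths each map and proves that the resulting sequence is Cauchy in $C^1$.
We instead write down the map at once, as $f=H\circ g\circ H^{-1}$.
Up to a small correction, the derivative of $H$ at a point is the exponential of a Birkhoff sum, stopped when the orbit leaves $X$.
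The only dynamical estimate needed is that orbits leave $X$ at an exponential rate.
Conjugating by the distribution function of a conformal measure is an old device, see Parry \cite{Par66} and Quas \cite{Qua96}.
Prescribing a derivative through the lengths of gaps is familiar from Denjoy examples; see Escayola \cite{Esc26}
and the construction of Kleptsyn and Navas described there.

For the symbolic part we keep Shinoda's idea of making $\mu\mapsto\int\phi\,d\mu$ flat along a path of ergodic measures.
Her argument combines the Bishop--Phelps theorem, the fact that ergodic decomposition is an isometry, and Sigmund's paths \cite{Sig77}.
The Bishop--Phelps method is also used in the later extensions \cite{ShiTakYam24,HouLinTia26}.
We replace it by an elementary iteration (Lemma \ref{flat}): average the function along orbits, cut off a thin layer at the bottom, and repeat.
That lemma is a quantitative relative of the results of Israel and Phelps \cite{IsrPhe84} and Jenkinson \cite{Jen06}
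on prescribing equilibrium states and optimizing measures, and of an approximation argument of Morris \cite{Mor10},
all of which rest on convex analysis. Our proof uses only the theorems of Birkhoff and Dini.

Sect.~2 collects three standard lemmas. The Realization Lemma is proved in Sect.~3 and Theorem 1 in Sect.~4.

\section{Preliminaries}
We write $S_n\phi=\sum_{k=0}^{n-1}\phi\circ T^k$ and $A_n\phi=S_n\phi/n$, where $T$ is the map under discussion, and $S_0\phi=0$.
The Lebesgue measure of a set $E\subset[0,1]$ is $|E|$.

\subsection{Summable variations}
For $\phi\in C(\Sigma_p)$, let $V_n(\phi)$ be the largest oscillation of $\phi$ on a cylinder of length $n$.
By uniform continuity $V_n(\phi)\to0$.
The next lemma is a case of the subordination principle \cite{Bou01,Mor07}, and the proof is the usual sub-action argument.

\begin{lemma}\label{variation}
If $C=\sum_{n\geq1}V_n(\phi)$ is finite and some $\phi$-minimizing measure $\mu$ has full support,
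then every measure in $\mathcal M(\sigma)$ is $\phi$-minimizing.
\end{lemma}
\begin{proof}
We may assume $m(\phi)=0$. Every cylinder of length $n$ contains a point fixed by $\sigma^n$, at which $S_n\phi\geq0$.
Hence $S_n\phi\geq-C$ everywhere, and the Borel function $u=\inf_{n\geq0}S_n\phi$ takes values in $[-C,0]$.
We have $\phi+u\circ\sigma=\inf_{n\geq1}S_n\phi\geq u$, and the two sides have the same $\mu$-integral.
So $\phi=u-u\circ\sigma$, and therefore $S_n\phi\leq C$, at $\mu$-almost every point.
By continuity and full support, $S_n\phi\leq C$ everywhere. Thus $\int\phi\,d\nu\leq C/n$ for all $\nu\in\mathcal M(\sigma)$ and $n\geq1$.
\end{proof}

\subsection{Approximation by smooth maps}
\begin{lemma}\label{smooth}
Let $f\in\mathscr E$. Every $C^1$ map satisfying {\rm (E1)} and close enough to $f$ belongs to $\mathscr E$.
The $C^2$ maps are dense in $\mathscr E$.
\end{lemma}
\begin{proof}
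Take $N$ with $c\lambda^N>2$. Each of the $p^N$ compositions of $N$ inverse branches of $f$ has derivative of modulus
less than $1/2$ on $[0,1]$. These compositions depend continuously on the map in the $C^1$ topology.
So a nearby map $g$ with (E1) has $|Dg^N|>2$ on $X_N(g)$. Since $\min|Dg|>0$, the chain rule gives (E2) for $g$.

For density, approximate $f$ in $C^1$ by a polynomial on each $[\alpha_i,\beta_i]$, and add a small affine function
to restore the values at the endpoints. The result satisfies (E1), and the first assertion applies.
\end{proof}

\subsection{Exponential escape}
\begin{lemma}\label{escape}
If $g\in\mathscr E$ is $C^2$, there is $\theta\in(0,1)$ such that $|X_n(g)|\leq\theta^n$ for all $n\geq0$.
In particular $|\Lambda(g)|=0$.
\end{lemma}
\begin{proof}
Let $L$ be a Lipschitz constant for $\log|Dg|$ and let $I$ be a component of $X_n(g)$.
Since $|g^k(I)|\leq c^{-1}\lambda^{k-n}$ for $0\leq k<n$, we have
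$\max_I|Dg^n|\leq B\min_I|Dg^n|$ with $B=\exp(L/(c(\lambda-1)))$.
Now $g^n$ maps $I$ onto $[0,1]$ and $I\setminus X_{n+1}(g)$ onto $[0,1]\setminus X$. Hence
$$|I\setminus X_{n+1}(g)|\geq B^{-1}(1-|X|)\,|I|.$$
Summing over $I$ gives $|X_{n+1}(g)|\leq\theta|X_n(g)|$ with $\theta=1-B^{-1}(1-|X|)$.
\end{proof}

\section{On the proof of the Realization Lemma}
Fix a $C^2$ map $g\in\mathscr E$, put $\Lambda=\Lambda(g)$, and let $\|\phi-\phi_g\|\leq\delta$.
By Tietze's theorem there is $\psi\in C([0,1])$ with
$$\|\psi\|\leq\delta\quad\text{and}\quad\psi\circ\pi_g=\phi-\phi_g.$$
In this section $o(1)$ denotes a quantity tending to $0$ with $\delta$, uniformly in $\phi$ and $\psi$.

\subsection{Construction of the conjugacy}
For $x\in[0,1]\setminus\Lambda$, let $\tau(x)$ be the least $n\geq0$ with $g^n(x)\notin X$, and define
$$w(x)=\exp\Biggl(-\sum_{k=0}^{\tau(x)-1}\psi(g^k(x))\Biggr).$$
This is a positive Borel function, defined almost everywhere, and
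\begin{equation}\label{cocycle}
w\circ g=e^{\psi}w\quad\text{on }X\setminus\Lambda.
\end{equation}
On the set $\{\tau=n\}\subset X_n(g)$ we have $|w-1|\leq e^{n\delta}-1$. For small $\delta$, Lemma \ref{escape} gives
\begin{equation}\label{lone}
\int_0^1|w-1|\,dx\leq\sum_{n\geq0}(e^{n\delta}-1)\theta^n=\frac1{1-e^\delta\theta}-\frac1{1-\theta}=o(1).
\end{equation}

We correct $w$ so that its primitive fixes the points $\alpha_i$, $\beta_i$.
These points cut $[0,1]$ into $2p-1$ closed intervals $J$. They lie in $\Lambda$, because $g$ maps each of them to
$\alpha_0$ or $\beta_{p-1}$. Let $\rho(x)=\operatorname{dist}(x,\Lambda)$, and define
$$v=1+t_J\rho\ \text{ on }J,\qquad\text{where}\quad t_J=\frac{\int_J(1-w)\,dx}{\int_J\rho w\,dx}.$$
Then $v$ is continuous on $[0,1]$, $v=1$ on $\Lambda$, and $\int_Jvw\,dx=|J|$ for each $J$.
By \eqref{lone}, the numerator of $t_J$ is $o(1)$ and the denominator is $\int_J\rho\,dx+o(1)$, with $\int_J\rho\,dx>0$.
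So $\|v-1\|=o(1)$, and in particular $v>0$ for small $\delta$. Therefore
$$H(x)=\int_0^xv(s)w(s)\,ds$$
is an increasing homeomorphism of $[0,1]$ which maps each $J$ onto itself. By \eqref{lone}, $\|H-\mathrm{id}\|=o(1)$.

\subsection{End of the proof of the Realization Lemma}
\begin{proof}[Proof of the Realization Lemma]
On $X$ define
$$f=H\circ g\circ H^{-1}\qquad\text{and}\qquad q=e^{\psi}\,\frac{v\circ g}{v}\,Dg.$$
The function $q$ is continuous and nowhere zero, and $\|q-Dg\|=o(1)$.
By \eqref{cocycle}, $((vw)\circ g)\,Dg=qvw$ almost everywhere on $X$.
For distinct $x,y$ in one component of $X$, a change of variables gives
$$\frac{f(H(y))-f(H(x))}{H(y)-H(x)}=\frac{\int_{g(x)}^{g(y)}vw\,ds}{\int_x^yvw\,ds}
=\frac{\int_x^yq\,vw\,ds}{\int_x^yvw\,ds}.$$
The right side is a weighted average of $q$ between $x$ and $y$, so it tends to $q(x)$ as $y\to x$.
As $H$ is a homeomorphism, $f$ is differentiable at every point of $X$, and
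$$Df=q\circ H^{-1}.$$
Thus $f$ is $C^1$ and satisfies (E1).
Since $H$ and $H^{-1}$ are $o(1)$-close to the identity, and $g$ and $Dg$ are uniformly continuous, we get $\|f-g\|_{C^1}=o(1)$.
So for small $\delta$ we have $\|f-g\|_{C^1}\leq\varepsilon$ and, by Lemma \ref{smooth}, $f\in\mathscr E$.

Finally, $H$ preserves itineraries, so $\pi_f=H\circ\pi_g$. On $\Lambda$ we have $v=v\circ g=1$. Hence
$$\phi_f=\log|q|\circ\pi_g=\psi\circ\pi_g+\phi_g=\phi.\qedhere$$
\end{proof}

\section{On the proof of Theorem 1}
We show that a compact set of almost minimizing ergodic measures becomes exactly minimizing after a small perturbation.
We then exhibit an arc to which this applies.

\subsection{Truncation of Birkhoff averages}
\begin{lemma}\label{flat}
Let $T$ be a continuous map of a compact metric space $M$ into itself, $\phi\in C(M)$ and $\varepsilon>0$.
Let $K\subset\mathcal M(T)$ be a compact set of ergodic measures with $\int\phi\,d\mu\leq m(\phi)+\varepsilon$ for all $\mu\in K$.
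Then there is $r\in C(M)$ with $0\leq r\leq4\varepsilon$ such that every $\mu\in K$ is $(\phi-r)$-minimizing.
\end{lemma}
\begin{proof}
There is $N$ with $A_N\phi\geq m(\phi)-\varepsilon$ everywhere. Otherwise, choose points $x_n$ with $A_n\phi(x_n)<m(\phi)-\varepsilon$.
Any accumulation point $\nu$ of the measures $\frac1n\sum_{k<n}\delta_{T^kx_n}$ is invariant and has $\int\phi\,d\nu\leq m(\phi)-\varepsilon$, which is impossible.

Put $\varepsilon_k=2^{1-k}\varepsilon$. Starting from $h_0=A_N\phi-m(\phi)+\varepsilon$, we construct continuous functions $h_k$ such that
\begin{equation}\label{induct}
h_k\geq0\quad\text{and}\quad\int h_k\,d\mu\leq\varepsilon_k\ \text{ for all }\mu\in K.
\end{equation}
This holds for $k=0$. Given $h_k$, write $s^+=\max\{s,0\}$ and consider the continuous functions
$$F_n(\mu)=\int(A_nh_k-\varepsilon_k)^+\,d\mu\qquad(\mu\in K).$$
By \eqref{induct}, the ergodic theorem and bounded convergence, $F_n\to0$ pointwise on $K$.
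Since $A_{2n}h_k$ is the mean of $A_nh_k$ and $(A_nh_k)\circ T^n$, convexity of $s\mapsto s^+$ and invariance give $F_{2n}\leq F_n$.
By Dini's theorem, $F_{2^j}\to0$ uniformly on $K$. Choose $n$ with $F_n\leq\varepsilon_{k+1}$ on $K$, and split
$$A_nh_k=h_{k+1}+r_k,\qquad h_{k+1}=(A_nh_k-\varepsilon_k)^+,\quad r_k=\min\{A_nh_k,\varepsilon_k\}.$$
Then $h_{k+1}$ satisfies \eqref{induct} with $k+1$ in place of $k$, and $0\leq r_k\leq\varepsilon_k$.

The sum $r=\sum_{k\geq0}r_k$ is continuous, and $0\leq r\leq4\varepsilon$.
For every $\nu\in\mathcal M(T)$ we have $\int r_k\,d\nu=\int h_k\,d\nu-\int h_{k+1}\,d\nu$. Summing over $k$,
$$\int(\phi-r)\,d\nu=m(\phi)-\varepsilon+\lim_{k\to\infty}\int h_k\,d\nu.$$
By \eqref{induct}, the limit is nonnegative for every $\nu$ and is zero for $\nu\in K$.
\end{proof}

\subsection{End of the proof of Theorem 1}
The arc comes from the classical Markov approximation of an invariant measure.

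\begin{proof}[Proof of Theorem 1]
Let $\phi\in C(\Sigma_p)$ and $\varepsilon>0$. Take a $\phi$-minimizing measure $\nu_0$ and a Bernoulli measure $\nu_1$
with positive weights and $\nu_1[0]\neq\nu_0[0]$. Put $\nu_t=(1-t)\nu_0+t\nu_1$. Choose $s\in(0,1)$ and $n\geq1$ such that
$$2s\|\phi\|+V_n(\phi)\leq\varepsilon.$$
For $t\in[s/2,s]$ the measure $\nu_t$ charges every cylinder. Let $\mu_t$ be the law of the $n$-step Markov chain with
initial distribution $\nu_t[a_0\cdots a_{n-1}]$ and transition probabilities
$$P_t(a_0\cdots a_n)=\frac{\nu_t[a_0\cdots a_n]}{\nu_t[a_0\cdots a_{n-1}]}>0.$$
The chain is stationary because $\sum_{a_0}\nu_t[a_0\cdots a_n]=\nu_t[a_1\cdots a_n]$. So $\mu_t$ is a positive Markov measure.
The $\mu_t$-measure of each cylinder is continuous in $t$, and $t\mapsto\mu_t[0]=\nu_t[0]$ is injective.
Hence $K=\{\mu_t\colon s/2\leq t\leq s\}$ is an arc of ergodic measures.
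Since $\mu_t$ and $\nu_t$ agree on cylinders of length $n$,
$$\int\phi\,d\mu_t\leq\int\phi\,d\nu_t+V_n(\phi)\leq m(\phi)+2s\|\phi\|+V_n(\phi)\leq m(\phi)+\varepsilon.$$
Lemma \ref{flat} now provides a function within $4\varepsilon$ of $\phi$ for which every measure in $K$ is minimizing.
\end{proof}

\end{document}
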